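\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\title{Finite economies select the critical wave\\ in the Lucas--Moll learning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lucas--Moll model of knowledge diffusion has a continuum of balanced growth paths, and so does not by itself determine a growth rate. We study the $N$-player game behind the model, for a large discount rate. We prove that all its feedback Nash equilibria are close to the mean field equilibrium, with an explicit error. We then show that finiteness of the population removes the indeterminacy. For any equilibrium and any initial state, the long run growth rate, productivity distribution and search strategy converge, as $N\to\infty$, to those of the critical traveling wave. When learning is too weak for a balanced growth path to exist, the minimal Fisher--KPP wave is selected instead.
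\end{abstract}

\section{Introduction}

In the growth model of Lucas and Moll \cite{LM}, agents divide their time between producing and looking for somebody to imitate. An agent with log-productivity $x$ who searches a fraction $s$ of the time produces at rate $(1-s)e^x$ and meets others at rate $a=\alpha(s)$. At a meeting he keeps the larger of the two productivities. With Brownian shocks and a continuum of agents, this leads to the system \cite{ABLLM,PRV}
\begin{align}
&F_t=\kappa F_{xx}+F\Lambda, &&\Lambda(t,x)=\int_{-\infty}^x a(t,y)\,d\mu_t(y),\label{F}\\
&\rho V=V_t+\kappa V_{xx}+\max_{s\in[0,1]}\big[(1-s)e^x+\alpha(s)J\big], &&J(t,x)=\int_x^\infty [V(t,y)-V(t,x)]\,d\mu_t(y).\label{V}
\end{align}
Here $\mu_t$ is the distribution of the agents, $F(t,x)=\mu_t(x,\infty)$, and $V$ is the value function. The optimal meeting rate is $a=A(e^{-x}J)$, where $A(I)$ is the value of $\alpha$ at the maximizer of $\alpha(s)I-s$. We assume that $\alpha\in C[0,1]\cap C^2(0,1]$ is increasing and strictly concave, and that
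\begin{equation}\label{ass}
\alpha(0)=0,\qquad \alpha'(0^+)=+\infty,\qquad \alpha'(1)>0,\qquad A\text{ is Lipschitz}.
\end{equation}
We write $\alpha_1=\alpha(1)$. Examples are $\alpha(s)=\alpha_1s^k$ with $1/2\le k<1$, which include the square root used in \cite{PRV,BNRR}.

Balanced growth paths are the traveling waves $F=F(x-ct)$, $a=a(x-ct)$, $V=e^{ct}Q(x-ct)$. They were constructed by Papanicolaou, Ryzhik and Velcheva \cite{PRV} for large $\rho$ and $\alpha_1$, and by Porretta and Rossi \cite{PR} under sharper conditions. We will use the following result of \cite{PR}. If $\alpha_1>\kappa$ and $\rho\ge2\sqrt{\kappa\alpha_1}$, there is a classical wave $(c_*,F_*,a_*,Q_*)$ with $\int e^xF_*\,dx<\infty$, $Q_*\ge0$, $0\le Q_*'\le Ce^x$ and $2\kappa<c_*<2\sqrt{\kappa\alpha_1}$, which is \emph{critical}:
\begin{equation}\label{crit}
c_*=2\sqrt{\kappa\gamma_*},\qquad \gamma_*=\int_\R a_*(-F_*')\,dx .
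\end{equation}
We fix one such wave. If $\alpha_1\le\kappa$, there is no balanced growth path. In that case ``the critical wave'' will mean the minimal Fisher--KPP wave, with $a_*\equiv\alpha_1$ and $c_*=2\sqrt{\kappa\alpha_1}$. In both cases we set $\lambda_*=c_*/(2\kappa)$.

For $\alpha_1>\kappa$ there are also balanced growth paths of every speed $c<\rho$ in $[2\sqrt{\kappa\alpha_1},\kappa+\alpha_1)$, see \cite{PR}. Thus the model leaves the growth rate undetermined, a well known difficulty in this part of economics \cite{Lut}. Our purpose is to show that it disappears when the population is finite.

We consider $N$ agents with log-productivities $\bX(t)=(X_1(t),\dots,X_N(t))$. They perform independent Brownian motions with generator $\kappa\partial_x^2$. Agent $i$ chooses a rate $a_i\in[0,\alpha_1]$, at which he draws an index $j$ uniformly from $\{1,\dots,N\}$ and moves to $\max(X_i,X_j)$. His payoff is
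\[
U_i(\bx)=\E_\bx\int_0^\infty e^{-\rho t}\big(1-\alpha^{-1}(a_i(t))\big)e^{X_i(t)}\,dt .
\]
A \emph{Nash equilibrium} is a collection of Borel feedbacks $a_i:\R^N\to[0,\alpha_1]$ such that, from no initial state $\bx$, can an agent gain by switching to another predictable control. We assume no symmetry, regularity or translation invariance of the feedbacks.

Let $\mu_\bx$ be the empirical measure of $\bx$, let $\bar x$ be its mean, and let $F_\bx(y)=\mu_\bx(y,\infty)$. We measure the distance to the critical wave, and the size of the right tail, by
\[
\dist(\bx)=\inf_{\xi\in\R}\Big[\sup_y|F_\bx(y)-F_*(y-\xi)|+\frac1N\sum_i|a_i(\bx)-a_*(x_i-\xi)|\Big],\qquad
B(\bx)=\log\Big(\frac1N\sum_ie^{\lambda_*(x_i-\bar x)}\Big).
\]
Our main result is the following selection principle.

\begin{thm}\label{main}
There is $\rho_0$, depending only on $\kappa$ and the function $\alpha$, such that the following holds for $\rho>\rho_0$. Nash equilibria exist for every $N$. For each $\eta>0$ there are $N_0$ and $C$ such that, for all $N\ge N_0$, all Nash equilibria, all $\bx\in\R^N$ and all $T>0$,
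\begin{equation}\label{main1}
\big|\E_\bx\bar X(T)-\bar x-c_*T\big|+\E_\bx\int_0^T\dist(\bX(t))\,dt\le\eta T+C(1+B(\bx)).
\end{equation}
Moreover, almost surely,
\begin{equation}\label{main2}
\limsup_{T\to\infty}\max_i\Big|\frac{X_i(T)}{T}-c_*\Big|\le\eta,\qquad
\limsup_{T\to\infty}\frac1T\int_0^T\dist(\bX(t))\,dt\le\eta .
\end{equation}
\end{thm}

For $\alpha_1>\kappa$, every large finite economy therefore ends up growing at nearly the rate \eqref{crit}, which was conjectured in \cite{ABLLM} for the continuum model. In particular, the choice of the critical wave made above is immaterial. For $\alpha_1\le\kappa$, nearly all agents eventually do nothing but search. This is the finite population counterpart of the ``lottery society'' found in \cite{BNRR} for \eqref{F}--\eqref{V} with $\alpha_1<\kappa$.

One ingredient of the proof is the mean field limit itself, which is listed as an open problem in \cite[Section 2.1.2]{BNRR}. Let $\cP$ be the set of probability measures with finite mean productivity $Y(\mu)=\int e^xd\mu$. Write $Y(\bx)=Y(\mu_\bx)$ and
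\[
\cE(\bx)=N^{-1/3}Y(\bx)+N^{-1/2}\int_\R e^y\sqrt{F_\bx(y)}\,dy .
\]

\begin{thm}\label{mf}
Let $\rho>\rho_0$. For each $\mu\in\cP$ there is a unique mean field equilibrium with $\mu_0=\mu$. Let $V[\mu]$ and $a[\mu]$ be its value function and meeting rate at time zero. For all $N$, all Nash equilibria and all $i$,
\begin{equation}\label{mf1}
|U_i(\bx)-V[\mu_\bx](x_i)|\le\frac{\cE(\bx)}{\rho-\kappa}\ \text{ for all }\bx,\qquad
|a_i(\bx)-a[\mu_\bx](x_i)|\le C\,\frac{\cE(\bx)}{Y(\bx)}\ \text{ for a.e. }\bx .
\end{equation}
If $F$ is the mean field equilibrium started from $\mu_\bx$, then $\E_\bx\int e^y|F_{\bX(t)}(y)-F(t,y)|\,dy\le Ce^{Ct}\cE(\bx)$. The constant $C$ depends only on $\kappa$ and $\alpha$.
\end{thm}

The error $\cE$ is $O(N^{-1/3})$ if, for example, the third moment of productivity is bounded. Since $F_\bx\ge1/N$ wherever it is not zero, we also have
\begin{equation}\label{UI}
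\cE(\bx)\le N^{-1/3}Y(\bx)+N^{-1/2}e^R+\int_R^\infty e^yF_\bx(y)\,dy\qquad\text{for all }R .
\end{equation}

The two theorems show that the limits $N\to\infty$ and $t\to\infty$ do not commute. An economy sampled from one of the fast balanced growth paths follows that path on any fixed time interval. For such a sample $B(\bx)=O(\log N)$, and the constant in \eqref{main1} does not depend on $N$. Hence the critical wave takes over at times $T\gg\log N$.

Selection of the minimal speed by a finite population goes back to Brunet and Derrida \cite{BD}. When all agents meet at a fixed common rate, our process is that of Groisman, Jonckheere and Mart\'inez \cite{GJM}, who proved convergence of the speed. Convergence of the profile was proved by Tough \cite{T} for a Fleming--Viot system and by J.~Berestycki and Tough \cite{BT} for the $N$-BBM. See \cite{JS} for related models. In all these systems the rates are prescribed. We borrow the outline of \cite{T,BT}: pass to a stationary limit, bound its mean speed, and characterize the case of equality. The idea of comparing Nash payoffs with the mean field value function at the empirical measure is from \cite{CDLL}. See \cite{L} for another approach to closed-loop equilibria of controlled diffusions.

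The game presents two further difficulties. First, the meeting rates depend on the expected future, and \eqref{F} has no comparison principle in the usual order. We show that the equilibrium feedback is monotone in the \emph{hazard rate} order, and deduce a Liouville theorem for random fronts. Second, over long times the mean productivity could be carried by a few leaders. Then $\cE/Y$ need not be small, everybody else may search at the maximal rate, and the front moves faster than $c_*$. For this reason, comparison with branching Brownian motion only gives the speed bound $2\sqrt{\kappa\alpha_1}$. We replace it by inequality \eqref{key} for a ratio of two exponential moments. It holds for every $N$, is sharp on the critical wave, and rules out such episodes as well as the fast waves.

As in \cite{PRV}, the discount rate has to be large, and we do not treat the full range of $\rho$ in which waves exist. The profile converges in the sense of time averages, and we obtain no rate in $N$ in Theorem~\ref{main}.

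{\bf Organization of the paper.} Section~\ref{s2} contains the basic properties of the finite game, of the mean field model and of the critical wave. Theorem~\ref{mf} is proved in Section~\ref{s3}. Section~\ref{s4} is devoted to the Liouville theorem, and Section~\ref{s5} to the proof of Theorem~\ref{main}.

\section{The learning game and the mean field model}\label{s2}

In Sections~\ref{s21}, \ref{s22} and \ref{s3}, the constants $C$ depend only on $\kappa$ and $\alpha$. Elsewhere they may also depend on $\rho$. We set
\[
r=\rho-\kappa,\qquad b=\frac{\alpha_1}{r(r-\alpha_1)},\qquad \theta=\frac{\alpha'(1)}{2r},
\]
and always take $r$ large. In particular, $rb\le1/4$ and $\theta\le1/4$. We write $\cG_t=e^{\kappa t\partial_x^2}$ and $K_\mu(x)=\int_x^\infty e^y\mu(y,\infty)\,dy=\int(e^y-e^x)_+\,d\mu(y)$, and $\|\cdot\|$ is the supremum norm in $x$.

The following observation will be used several times. Suppose that
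\begin{equation}\label{Jlow}
J\ge (Y-e^x)/r-bY .
\end{equation}
If $e^x\le\theta Y$, then $J\ge Y/(2r)\ge e^x/\alpha'(1)$, and so $A(e^{-x}J)=\alpha_1$. As $A$ is Lipschitz, it follows that if both $J$ and $J'$ satisfy \eqref{Jlow}, then, whatever $x$ is,
\begin{equation}\label{ALip}
|A(e^{-x}J)-A(e^{-x}J')|\le Cr|J-J'|/Y .
\end{equation}

\subsection{The finite game}\label{s21}

Let $\bx^{ij}$ be $\bx$ with $x_i$ replaced by $\max(x_i,x_j)$. The generator of $\bX$ is
\[
\cL\phi=\kappa\sum_i\partial_{x_i}^2\phi+\sum_ia_i\cJ_i\phi,\qquad \cJ_i\phi(\bx)=\frac1N\sum_j[\phi(\bx^{ij})-\phi(\bx)] .
\]
For any controls, the process is constructed by thinning Poisson clocks of rate $\alpha_1$. The law of $\bX(t)$ is then absolutely continuous for $t>0$, so Lebesgue null sets of states play no role.

\begin{lemma}\label{nash}
Nash equilibria exist. In each of them,
\begin{equation}\label{Ub}
e^{x_i}/r\le U_i(\bx)\le e^{x_i}/r+bY(\bx),
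\end{equation}
and $a_i=A(e^{-x_i}\cJ_iU_i)$ almost everywhere. The number $J=\cJ_iU_i(\bx)$ satisfies \eqref{Jlow} with $x=x_i$ and $Y=Y(\bx)$. In particular,
\begin{equation}\label{thr}
a_i(\bx)=\alpha_1\quad\text{if } e^{x_i}\le\theta Y(\bx).
\end{equation}
\end{lemma}
\begin{proof}
For arbitrary controls we have $\cL e^{x_i}\le\kappa e^{x_i}+\alpha_1Y$ and $\cL Y\le(\kappa+\alpha_1)Y$. Hence $(\rho-\cL)(e^{x_i}/r+bY)\ge e^{x_i}$, and the upper bound in \eqref{Ub} holds for any controls. The same inequalities show that the terms at $t=\infty$ vanish whenever we apply It\^o's formula to discounted functions of this size. The lower bound is the payoff of an agent who never searches.

For Borel feedbacks, conditioning on the first ring of a clock shows that the payoffs belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$ and solve
\begin{equation}\label{lin}
\rho U_i=\cL U_i+(1-\alpha^{-1}(a_i))e^{x_i}.
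\end{equation}
By the It\^o--Krylov formula, $a_i$ is a best response from all states if and only if it maximizes $a\cJ_iU_i-\alpha^{-1}(a)e^{x_i}$ almost everywhere. This is the stated formula for $a_i$, and \eqref{Jlow} follows from \eqref{Ub}.

For existence, consider the convex set of continuous $(U_1,\dots,U_N)$ with $0\le U_i\le e^{x_i}/r+bY$, with locally uniform convergence. Map $U$ to the payoffs of the feedbacks $A(e^{-x_i}\cJ_iU_i)$. This map preserves the set, and its image is precompact by the interior estimates for \eqref{lin}. It is continuous, because a limit of solutions of \eqref{lin} solves the limiting equation and is therefore the limiting payoff. Schauder's theorem gives a fixed point, which is an equilibrium.
\end{proof}

\subsection{The mean field model}\label{s22}

Given $\mu_0\in\cP$ and a Borel rate $0\le a\le\alpha_1$, equation \eqref{F} has a unique solution $(\mu_t)$, obtained by Picard iteration in total variation. The function $Y(t)=Y(\mu_t)$ satisfies
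\begin{equation}\label{Y}
Y'=\kappa Y+\int aK_{\mu_t}\,d\mu_t\in[\kappa Y,(\kappa+\alpha_1)Y].
\end{equation}
The value function of a single agent who draws his partners from $\mu_t$ is $V=e^x/r+v$, where
\begin{equation}\label{v}
v(t)=\int_t^\infty e^{-\rho(\tau-t)}\cG_{\tau-t}H(\cdot,J(\tau,\cdot))\,d\tau,\qquad H(x,J)=\max_{s\in[0,1]}[\alpha(s)J-se^x].
\end{equation}
Indeed, $H(x,0)=0$ and $H$ is $\alpha_1$-Lipschitz in $J$. So \eqref{v} is a contraction on continuous functions with the norm $\sup|v|/Y(t)$, and the usual verification argument applies to its solution. A \emph{mean field equilibrium} is a solution of \eqref{F} with $a=A(e^{-x}J)$ for this $V$.

As in Lemma~\ref{nash}, we have $0\le v\le bY(t)$, and $J$ satisfies \eqref{Jlow}. Give two agents the same Brownian motion, control and partners. The difference of their productivities keeps its sign and does not grow at meetings. Hence $0\le V_x\le e^x/r$. It follows that $J=\int_x^\infty V_yF\,dy$ is continuous, nonnegative and nonincreasing in $x$, and so is $A(e^{-x}J)$.

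We compare two measures by means of
\[
d(\mu_1,\mu_2)=\|F_1-F_2\|+\frac1{\bar Y}\int e^x|F_1-F_2|\,dx,\qquad \bar Y=\max(Y(\mu_1),Y(\mu_2)).
\]

\begin{prop}\label{lip}
For each $\mu\in\cP$ there is a unique mean field equilibrium. It satisfies $a(t,\cdot)=a[\mu_t]$, the map $\mu\mapsto a[\mu]$ commutes with translations, and
\begin{equation}\label{lip1}
\|a[\mu_1]-a[\mu_2]\|\le Cd(\mu_1,\mu_2),\qquad \|V[\mu_1]-V[\mu_2]\|\le Cr^{-2}\bar Yd(\mu_1,\mu_2).
\end{equation}
\end{prop}
\begin{proof}
Take two initial measures and two continuous rates $a_1,a_2$ that are nonincreasing in $x$. Let $\tilde a_k=A(e^{-x}J_k)$ be the best responses to the resulting flows, and let $d(t)$ be the distance between the flows. We use $\delta$ for differences, and put $[f]=\sup_{t\ge0}e^{-rt/2}\|f(t)\|$.

As $a_2$ is monotone, integration by parts gives
\begin{equation}\label{dLam}
\|\delta\Lambda\|\le\|\delta a\|+\alpha_1\|\delta F\|.
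\end{equation}
We use this in $\delta F(t)=\cG_t\delta F(0)+\int_0^t\cG_{t-\tau}(\Lambda_1\delta F+F_2\delta\Lambda)\,d\tau$. The norm of $\cG_t$ on $L^1(e^xdx)$ is $e^{\kappa t}$, and $e^{-\kappa t}\bar Y(t)$ is nondecreasing. We obtain $d(t)\le d(0)+\int_0^t(3\alpha_1d+2\|\delta a\|)\,d\tau$, whence
\begin{equation}\label{fw}
[d]\le2d(0)+8r^{-1}[\delta a].
\end{equation}
For the backward equation, we write
\begin{equation}\label{dJ}
\delta J(x)=\int_x^\infty\partial_yV_2\,\delta F\,dy+\int_{(x,\infty)}[\delta v(y)-\delta v(x)]\,d\mu_1(y).
\end{equation}
Thus $[\delta J/\bar Y]\le[d]/r+2[\delta v/\bar Y]$. Also, \eqref{Y} and \eqref{v} give $[\delta v/\bar Y]\le\alpha_1(r/2-\alpha_1)^{-1}[\delta J/\bar Y]$. Therefore
\begin{equation}\label{bw}
[\delta J/\bar Y]\le Cr^{-1}[d],\qquad[\delta v/\bar Y]\le Cr^{-2}[d],\qquad[\delta\tilde a]\le C[d].
\end{equation}
For the last bound, note that if $d(t)\le1/2$, then \eqref{ALip} applies with $Y=\min(Y_1,Y_2)\ge\bar Y/2$. Otherwise $\|\delta\tilde a\|\le2\alpha_1d(t)$ trivially.

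By \eqref{fw} and \eqref{bw}, for large $r$ and a fixed initial measure the map $a\mapsto\tilde a$ is a contraction. This gives existence and uniqueness, and uniqueness implies the two invariance properties. For two equilibria we get $[d]\le4d(0)$, and \eqref{lip1} is \eqref{bw} at $t=0$.
\end{proof}

\subsubsection*{Monotonicity in the hazard rate}

The hazard rate of a distribution is $h=-F_x/F$. A better population raises the immediate gain from a meeting, but it also raises the value of waiting. The next lemma says that the first effect wins, provided ``better'' is understood in terms of $h$.

\begin{lemma}\label{mono}
Let $\mu_1,\mu_2\in\cP$ have locally bounded hazard rates, with $h_1\le h_2$ and $h_1\le\bar\lambda:=\sqrt{\alpha_1/\kappa}$. Then $a[\mu_1]\ge a[\mu_2]$.
\end{lemma}
\begin{proof}
The function $z=1-F_2/F_1$ is nondecreasing, $z(-\infty)=0$, and $\delta F=zF_1$. Hence $\delta Y=\int K_1\,dz$. The bound on $h_1$ gives
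\begin{equation}\label{KF}
Y_1F_1(x)\le\int_x^\infty e^yd\mu_1(y)\le\bar\lambda K_1(x).
\end{equation}
So $\|\delta F\|\le\int F_1\,dz\le\bar\lambda\,\delta Y/Y_1$, and \eqref{lip1} yields $\|\delta v\|\le Cr^{-2}\delta Y$. The second term in \eqref{dJ} is thus at least $-Cr^{-2}F_1(x)\,\delta Y$.

To estimate the first term, note that by \eqref{KF}, for large $r$,
\[
\tilde J(x):=\int_x^\infty\partial_yV_2\,F_1\,dy\ge\frac{K_1(x)}r-bY_2F_1(x)\ge\frac{K_1(x)}{2r}.
\]
Since $K_1(\max(x,y))\ge K_1(x)K_1(y)/Y_1$, the first term in \eqref{dJ} equals
\[
\int\tilde J(\max(x,y))\,dz(y)\ge\frac{K_1(x)\,\delta Y}{2rY_1}\ge\frac{F_1(x)\,\delta Y}{2r\bar\lambda}.
\]
For large $r$ we conclude that $\delta J\ge0$, and $A$ is nondecreasing.
\end{proof}

\subsection{The critical traveling wave}

If $\alpha_1>\kappa$, the function $e^{c_*t}Q_*(x-c_*t)$ is a classical solution of \eqref{V}, bounded by $C(e^x+e^{c_*t})$, and $c_*<\rho$. By verification it is the value function. So the wave is a mean field equilibrium and $a_*=a[\mu_*]$, where $\mu_*$ has density $\psi_*=-F_*'$. In this case $\lambda_*>1$. In both cases $\lambda_*\le\bar\lambda$, and $a_*=\alpha_1$ near $-\infty$.

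\begin{lemma}\label{wave}
The hazard rate $h_*$ of $F_*$ increases from $0$ to $\lambda_*$, with $h_*'>0$. We have $C^{-1}h_*\le h_*'\le Ch_*$ on $(-\infty,0]$, while $F_*(x)=e^{-\lambda_*x+o(x)}$ and $h_*'(x)\ge e^{-o(x)}$ as $x\to+\infty$. In particular, $\psi_*\le Ch_*'$ on $\R$.
\end{lemma}
\begin{proof}
Both $F_*$ and $\psi_*$ are positive solutions of linear second order equations with bounded coefficients. By the Harnack inequality, $h_*$ and $\psi_*'/\psi_*$ are bounded. Hence $|h_*'|\le Ch_*$ and $h_*(-\infty)=0$. Equation \eqref{F} reads $\kappa h_*'=\kappa h_*^2-c_*h_*+\Lambda_*$. Differentiating it and using an integrating factor, we find
\begin{equation}\label{hprime}
\kappa h_*'(x)F_*^2(x)e^{2\lambda_*x}=\int_{-\infty}^xa_*\psi_*F_*^2e^{2\lambda_*y}\,dy>0 .
\end{equation}
So $h_*$ has a limit at $+\infty$, which must be a root of $\kappa h^2-c_*h+\gamma_*=\kappa(h-\lambda_*)^2$. This gives the asymptotics of $F_*$. The lower bounds on $h_*'$ follow from \eqref{hprime}, by restricting the integral to $[x-1,x]$ as $x\to-\infty$, and to $(-\infty,0]$ as $x\to+\infty$.
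\end{proof}

\section{The mean field limit}\label{s3}

We now prove Theorem~\ref{mf}. Fix $N$ and a Nash equilibrium, and set
\[
\omega=\sup_{\bx,i}\frac{r\,|U_i(\bx)-V[\mu_\bx](x_i)|}{\cE(\bx)} .
\]
This number is finite by \eqref{Ub}. We will show that $\omega\le(1+\omega)/2$.

\subsubsection*{A bound on the strategies}

We have $F_{\bx^{ij}}\le2F_\bx$, so that $\cE(\bx^{ij})\le2\cE(\bx)$ and $Y(\bx^{ij})\le2Y(\bx)$. By \eqref{lip1},
\[
\|V[\mu_{\bx^{ij}}]-V[\mu_\bx]\|\le Cr^{-2}N^{-1}(Y(\bx)+e^{x_j}).
\]
Averaging over $j$, we see that $\cJ_iU_i(\bx)$ differs by at most $C(1+\omega)\cE(\bx)/r$ from $J(0,x_i)$, computed for the mean field equilibrium started from $\mu_\bx$. Lemma~\ref{nash} and \eqref{ALip} now give
\begin{equation}\label{strat}
|a_i(\bx)-a[\mu_\bx](x_i)|\le C(1+\omega)\cE(\bx)/Y(\bx)\qquad\text{for a.e. }\bx .
\end{equation}

\subsubsection*{A bound on the empirical distribution}

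Let $(F,V,a)$ be the mean field equilibrium started from $\mu_\bx$, and let $Y(t)=Y(\mu_t)$. Let one agent use an arbitrary control, while the others keep their equilibrium feedbacks. Put $F^N(t)=F_{\bX(t)}$, $\Lambda^N(t,y)=N^{-1}\sum_ka_k1_{X_k(t)\le y}$, and
\[
\Delta(t)=Y(t)\|F^N(t)-F(t)\|+\int e^y|F^N(t,y)-F(t,y)|\,dy .
\]

\begin{lemma}\label{emp}
We have $\E\Delta(t)\le C(1+\omega)e^{Ct}\cE(\bx)$.
\end{lemma}
\begin{proof}
Fix $t>0$ and $y$, and let $\phi(\tau,\cdot)=\cG_{t-\tau}1_{(y,\infty)}$. It\^o's formula for $N^{-1}\sum_k\phi(\tau,X_k(\tau))$ gives
\begin{equation}\label{mild}
F^N(t)=\cG_tF_\bx+\int_0^t\cG_{t-\tau}(F^N\Lambda^N)\,d\tau+M(t),
\end{equation}
where $M(t,y)$ is the average of the terminal values of $N$ orthogonal martingales. Each $\phi(\tau,X_k(\tau))$ is a nonnegative submartingale with a continuous compensator. So the second moment of its martingale part is at most $\E\phi^2(t,X_k(t))=\Pm(X_k(t)>y)$. As $\Lambda^N\le\alpha_1$, we get
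\begin{equation}\label{mom}
\E M^2(t,y)\le N^{-1}\E F^N(t,y),\qquad \E F^N(t)\le e^{\alpha_1t}\cG_tF_\bx .
\end{equation}

The Lorentz functional $\|\zeta\|_{2,1}=\int_0^\infty\Pm(\zeta>z)^{1/2}dz$ is a norm. Writing $\zeta=\int_0^\infty1_{\zeta>z}\,dz$, we see that $\|\zeta\zeta'\|_{2,1}\le\|\zeta\|_{2,1}\|\zeta'\|_{2,1}$ for independent $\zeta,\zeta'\ge0$. We apply this with $\log\zeta$ distributed as $\mu_\bx$ and $\log\zeta'$ a centered Gaussian of variance $2\kappa t$. It gives $\int e^y\sqrt{\cG_tF_\bx}\,dy\le(1+e^{8\kappa t})\int e^y\sqrt{F_\bx}\,dy$. By \eqref{mom} and Jensen's inequality,
\begin{equation}\label{noise}
\E\,\cE(\bX(t))+\E\int e^y|M(t,y)|\,dy\le Ce^{Ct}\cE(\bx).
\end{equation}
For the supremum norm, take $n=\lceil N^{1/3}\rceil$ and points $y_l$ with $F(t,y_l)=l/n$, $0<l<n$. By monotonicity, $\|F^N-F\|\le1/n+\max_l|F^N-F|(t,y_l)$. By \eqref{mom}, $\E\max_l|M(t,y_l)|\le(n/N)^{1/2}\le CN^{-1/3}$.

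Next, let $d=d(\mu_{\bX(t)},\mu_t)\le\Delta(t)/Y(t)$. As in \eqref{dLam}, and then by \eqref{strat} and \eqref{lip1},
\[
\|\Lambda^N-\Lambda\|\le\frac1N\sum_k|a_k-a(t,X_k)|+\alpha_1d\le C(1+\omega)\frac{\cE(\bX(t))}{Y(\bX(t))}+Cd .
\]
The deviating agent contributes at most $\alpha_1/N$, which has been absorbed in the first term on the right. Treating the cases $d\le1/2$ and $d>1/2$ as before, we get $Y(t)\|\Lambda^N-\Lambda\|\le C(1+\omega)\cE(\bX(t))+C\Delta(t)$.

Now subtract from \eqref{mild} the same formula for $F$, and use $|F^N\Lambda^N-F\Lambda|\le\alpha_1|F^N-F|+F\|\Lambda^N-\Lambda\|$. Collecting the above bounds, we obtain
\[
\E\Delta(t)\le Ce^{Ct}\cE(\bx)+C\int_0^te^{(\kappa+\alpha_1)(t-\tau)}\,\E\big[\Delta(\tau)+(1+\omega)\cE(\bX(\tau))\big]\,d\tau .
\]
The lemma follows from \eqref{noise} and Gronwall's inequality.
\end{proof}

\subsubsection*{The end of the proof of Theorem~\ref{mf}}

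Let $i$ be the agent with the arbitrary control, and let $J^N(t,x)=\int_x^\infty V_yF^Ndy$, so that $|J^N-J|\le\Delta/r$. By It\^o's formula for $e^{-\rho t}V(t,X_i(t))$, his payoff equals
\[
V(0,x_i)+\E\int_0^\infty e^{-\rho t}\Big\{\big[a_iJ-\alpha^{-1}(a_i)e^{X_i}-H(X_i,J)\big]+a_i(J^N-J)\Big\}\,dt,
\]
where $J$ and $J^N$ are evaluated at $(t,X_i(t))$. The square bracket is nonpositive for every control, and vanishes for $a_i=a(t,X_i)$. Since $U_i$ is the best payoff, Lemma~\ref{emp} gives
\[
|U_i(\bx)-V(0,x_i)|\le\frac{\alpha_1}r\int_0^\infty C(1+\omega)e^{(C-\rho)t}\cE(\bx)\,dt .
\]
Thus $\omega\le C(1+\omega)/(\rho-C)$, and $\omega\le1$ if $\rho$ is large. With \eqref{strat}, Lemma~\ref{emp} and Proposition~\ref{lip}, this proves Theorem~\ref{mf}. The number $\rho_0$ is now fixed. \qed

\section{Rigidity of stationary fronts}\label{s4}

A \emph{stationary front} is a random solution $(F,a)$ of \eqref{F} on $\R\times\R$, with measurable $0\le a\le\alpha_1$, that has the following properties: $\mu_t$ has a finite mean $m(t)$, the law of $(F,a)(t+\cdot,m(t)+\cdot)$ does not depend on $t$, and $\E\int|x-m(0)|\,d\mu_0<\infty$.

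Put $\gamma(t)=\int a\,d\mu_t$, and note that $0\le m'=\int F\Lambda\,dx\le\alpha_1\int|x-m|\,d\mu_t$. By Birkhoff's theorem, the possibly random limits
\[
c=\lim_{t\to\pm\infty}\frac{m(t)}t,\qquad\bar\gamma=\lim_{t\to\infty}\frac1t\int_0^t\gamma\,d\tau
\]
exist almost surely. We associate with them the polynomial
\[
P(q)=\kappa q^2-cq+\bar\gamma .
\]
We will often use the fact that a finite stationary process is $o(t)$ in probability. The goal of this section is the following Liouville theorem.

\begin{prop}\label{liou}
Consider a stationary front. If $\alpha_1>\kappa$, assume that $\mu_t\in\cP$ and $a(t,\cdot)=a[\mu_t]$. If $\alpha_1\le\kappa$, assume that $a\equiv\alpha_1$. Then, almost surely, $P(\lambda_*)\le0$, with equality only if $(F,a)$ is a translate of the critical wave.
\end{prop}

\subsection{A priori bounds on the hazard rate}

The density $\psi=-F_x$ is positive and solves $\psi_t=\kappa\psi_{xx}+(\Lambda-aF)\psi$. The hazard rate $h=\psi/F$ solves a Burgers equation with absorption:
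\begin{equation}\label{h}
h_t+2\kappa hh_x=\kappa h_{xx}-aFh .
\end{equation}
For any $\epsilon>0$, the integral $\int_\R F(t,m(t)+\epsilon|t|)\,dt$ has finite expectation. Hence, almost surely,
\begin{equation}\label{int}
\int_0^\infty F(t,c't)\,dt<\infty\ \text{ for all }c'>c,\qquad\int_{-\infty}^0F(t,c't)\,dt<\infty\ \text{ for all }c'<c .
\end{equation}

\begin{lemma}\label{haz}
For any stationary front, almost surely:

(i) $0<h\le c/(2\kappa)$ everywhere;

(ii) $c^2\ge4\kappa\bar\gamma$;

(iii) $\liminf_{x\to+\infty}h(t,x)\ge\lambda_-$ locally uniformly in $t$, where $\lambda_-$ is the smaller root of $P$.
\end{lemma}
\begin{proof}
(i) If $f/g$ is nondecreasing, then so is $\cG_tf/\cG_tg$, because the Gaussian kernel is totally positive. Also, $\Lambda$ is nondecreasing in $x$. By the product formula for \eqref{F}, the ratio $F(0)/\cG_TF(-T)$ is therefore nondecreasing. So $h(0,x)$ is at most the hazard rate of $\zeta+Z$, where $\zeta$ has law $\mu_{-T}$ and $Z$ is an independent centered Gaussian of variance $2\kappa T$.

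The latter rate is the average of $h_Z(x-y)$ against $d\mu_{-T}(y)$, with the weight $\Pm(Z>x-y)$. The first of these two functions decreases in $y$ and the second increases, so dropping the weight increases the average. Since $h_Z(y)\le y_+/(2\kappa T)+(2\kappa T)^{-1/2}$, we find
\[
h(0,x)\le\frac1{2\kappa T}\Big(|x-m(-T)|+\int|y-m(-T)|\,d\mu_{-T}\Big)+\frac1{\sqrt{2\kappa T}} .
\]
The right side tends to $c/(2\kappa)$ in probability, and (i) follows by stationarity. Interior estimates for \eqref{h} now show that $h_x$ is bounded. In particular, $h\to0$ as $x\to-\infty$, locally uniformly in $t$.

(ii) Let $q,\ell>0$ and $x_0\ge0$. Let $\phi=e^{qy}\sin(\pi y/\ell)$ for $y=x-x_0-2\kappa qt\in[0,\ell]$, and $\phi=0$ elsewhere. Since $\Lambda\ge\gamma-\alpha_1F$, we have
\[
\frac d{dt}\log\int F\phi\,dx\ge\gamma(t)-\alpha_1F(t,x_0+2\kappa qt)-\kappa q^2-\kappa\pi^2/\ell^2 .
\]
Let $c'>c$. If $x_0+2\kappa qt\ge c't$, then integrating over $[0,t]$ and using \eqref{int} and $F\le1$ gives
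\begin{equation}\label{sub}
\log F(0,x_0+\ell)+\big(\bar\gamma-\kappa q^2-\kappa\pi^2/\ell^2\big)t\le o(t),
\end{equation}
uniformly in $x_0$. Taking $x_0=0$ and $2\kappa q=c'$, and then letting $\ell\to\infty$ and $c'\downarrow c$, proves (ii).

(iii) Let $0<q<\lambda_-$, so that $2\kappa q<c$ and $P(q)>0$. We use \eqref{sub} with $t=x_0/(c'-2\kappa q)$. After the same limits, it gives
\[
\limsup_{x\to+\infty}\frac{\log F(0,x)}x\le-\frac{\bar\gamma-\kappa q^2}{c-2\kappa q}<-q .
\]
By stationarity and the bound $F(t+\tau)\le e^{\alpha_1\tau}\cG_\tau F(t)$, it follows that $e^{qx}F(t,x)\to0$ as $x\to+\infty$, for all $t$.

Fix $t_1$, keep the notation $y=x-x_0-2\kappa qt$, and set
\[
f(t,y)=F(t,x)\exp\Big(qy+\kappa q^2t-\int_0^t\gamma\,d\tau\Big),\qquad
\epsilon=\alpha_1\int_{-\infty}^{t_1}F(t,x_0+2\kappa qt)\,dt .
\]
By \eqref{int}, $\epsilon\to0$ as $x_0\to\infty$. We have $f_t-\kappa f_{yy}=(\Lambda-\gamma)f$, with $-\alpha_1F\le\Lambda-\gamma\le0$. Let $g$ solve the heat equation in $\{-T<t\le t_1,\ y>0\}$, with the same initial and boundary values as $f$. Then $f\le g\le e^\epsilon f$.

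Write $g=g_b+g_0$, where $g_b$ comes from the boundary values and $g_0$ from the initial values. The kernels on the half line show that $g_b/y$ is nonincreasing in $y$, and that $e^{y^2/(4\kappa(t+T))}g_0/y$ is nondecreasing. The second fact gives $\limsup_{T\to\infty}g_0(t,y)\le e^\epsilon f(t,y')$ for every $y'>y$. Since $f(t,+\infty)=0$, we conclude that $g_0\to0$ as $T\to\infty$. The first fact then gives $f(t,y_2)/y_2\le e^\epsilon f(t,y_1)/y_1$ for $y_2>y_1>0$, that is,
\[
\int_{x_1}^{x_2}h(t,x)\,dx\ge q(x_2-x_1)-\log(y_2/y_1)-\epsilon .
\]
As $h_x$ is bounded and $\epsilon$ is arbitrarily small, (iii) follows.
\end{proof}

\subsection{Comparison with the critical wave}

We now work under the assumptions of Proposition~\ref{liou}. The bounds on $h$ and $h_x$ give $|F_t|\le CF$, with a random constant. By \eqref{lip1} and the bound on $V_x$, the rate $a$ is locally Lipschitz in $(t,x)$. So $h$ is a classical solution of \eqref{h}.

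\subsubsection*{A lower bound on the speed}

\begin{lemma}\label{low}
Almost surely, $c\ge c_*$.
\end{lemma}
\begin{proof}
For $\alpha_1\le\kappa$ this is Lemma~\ref{haz}(ii). Let $\alpha_1>\kappa$, and suppose that $c<c'<c_*$. We use a hat for the profiles of the critical wave evaluated at $x-\xi-c't$, and put $u(t)=\int(h-\hat h)_+\,dx$. Since $h\le c/(2\kappa)<\lambda_*$, the integrand vanishes for $x-\xi-c't$ large. Hence $u$ is finite, and $u(0)\to0$ as $\xi\to-\infty$.

Let $G$ be the distribution with hazard rate $\min(h,\hat h)$. Then $G\ge\hat F$ and $e^{-u}G\le F\le G$, so $d(F,G)\le2u$. By \eqref{lip1} and Lemma~\ref{mono}, $a\ge a[G]-Cu\ge\hat a-Cu$. On the set $\{h>\hat h\}$ we therefore have, by Lemma~\ref{wave},
\[
\hat a\hat F\hat h-aFh\le Cu\hat\psi\le C_0u\hat h_x .
\]
Kato's inequality for the difference of the equations for $h$ and $\hat h$ gives
\[
u'\le\int_{\{h>\hat h\}}\big[C_0u-(c_*-c')\big]\hat h_x\,dx .
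\]
Choose $\xi$ so that $C_0u(0)<c_*-c'$. Then $u(t)\le u(0)$ for all $t\ge0$, and $F(t,\xi+c't)\ge e^{-u(0)}F_*(0)$. This contradicts \eqref{int}.
\end{proof}

\subsubsection*{The sliding argument}

We would like to slide $h_*$ under $h$ until they touch, but the contact may occur at infinity. We therefore perturb $h_*$ so that a contact far from the front forces a speed below $c_*$.

\begin{lemma}\label{slide}
Almost surely on the event $\{\lambda_-\ge\lambda_*\}$, the front is a translate of the critical wave.
\end{lemma}
\begin{proof}
The event is invariant under time shifts, so we may condition on it. Choose $\beta>0$ such that $\kappa\beta^2+c_*\beta\le\alpha_1/2$ and $h_*'\ge2\beta h_*$ on $(-\infty,0]$. Let $\chi$ be smooth and nondecreasing, with $\chi=e^{\beta y}$ for $y\le-1$ and $\chi=1$ for $y\ge0$. For small $\epsilon>0$, the function $g=h_*-\epsilon\chi$ is positive exactly on a half line $(y_\epsilon,\infty)$. On that half line $g'>0$, and $g$ increases from $0$ to $\lambda_*-\epsilon$. Define
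\[
\xi_\epsilon(t)=\inf\{\xi:\ h(t,\cdot)\ge g(\cdot-\xi)\}=\max_{x:\ h(t,x)<\lambda_*-\epsilon}\big[x-g^{-1}(h(t,x))\big].
\]
By Lemma~\ref{haz}(iii), the maximum is attained in a compact subset of $\{h<\lambda_*-\epsilon\}$, locally uniformly in $t$. Hence $\xi_\epsilon$ is locally Lipschitz. The process $\xi_\epsilon-m$ is stationary.

Let $t$ be a point of differentiability of $\xi_\epsilon$, let $x$ be a maximizer, and let $y=x-\xi_\epsilon(t)$. At $(t,x)$ we have $h=g(y)$, $h_x=g'(y)$, $h_{xx}\ge g''(y)$ and $-h_t=\xi_\epsilon'g'(y)$. We use \eqref{h} for both $h$ and $h_*$, and drop the term $-2\kappa\epsilon g\chi'\le0$. This gives
\begin{equation}\label{contact}
g'\,(\xi_\epsilon'-c_*)\le(aF-a_*F_*)g+\epsilon\big[\kappa\chi''+c_*\chi'-a_*F_*\chi-2\kappa h_*'\chi\big],
\end{equation}
where $aF$ is evaluated at $(t,x)$ and the profiles at $y$.

Let $G$ have hazard rate $g_+$. Then $F_*\le G\le F_*e^{C\epsilon(1+y_+)}$, and $F(t,x)\le G(y)$. If $\alpha_1>\kappa$, then $\lambda_*>1$, so $d(G,F_*)\le C\epsilon$. Lemma~\ref{mono} and \eqref{lip1} give $a(t,x)\le a[G](y)\le a_*(y)+C\epsilon$. If $\alpha_1\le\kappa$, we simply have $a=a_*$. In either case $aF-a_*F_*\le C\epsilon e^{-\lambda_*y_+/2}$. So the right side of \eqref{contact} is at most $\epsilon\Theta(y)$, where
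\[
\Theta=Ch_*e^{-\lambda_*y_+/2}+\kappa\chi''+c_*\chi'-a_*F_*\chi-2\kappa h_*'\chi .
\]
By Lemma~\ref{wave}, there is $R$, independent of $\epsilon$, with the following properties. For $y\ge R$, we have $\Theta\le-\kappa h_*'=-\kappa g'$. For $y\le-R$, we have $\Theta\le-\alpha_1\chi/4$ and $g'\le C\chi$, since $h_*=o(\chi)$ at $-\infty$. For $|y|\le R$, we have $\Theta\le Cg'$. Let $\Omega_\epsilon(t)$ be the event that some maximizer at time $t$ has $|y|\le R$. We have shown that
\begin{equation}\label{xi}
\xi_\epsilon'\le c_*-c_1\epsilon+C_1\epsilon1_{\Omega_\epsilon(t)},
\end{equation}
with deterministic constants $c_1,C_1>0$ that do not depend on $\epsilon$.

Now $\xi_\epsilon(T)/T\to c\ge c_*$ in probability. By \eqref{xi} and Birkhoff's theorem, the probability of $\Omega_\epsilon(0)$, given the invariant $\sigma$-field, is at least $c_1/C_1$. The same is then true of $\Omega(0)$, where $\Omega(t)=\limsup_n\Omega_{1/n}(t)$. So, almost surely, $\Omega(t)$ occurs for a set of times that is unbounded in both directions.

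As $\epsilon\downarrow0$, the number $\xi_\epsilon(t)$ increases to $\xi_0(t)=\inf\{\xi:h(t,\cdot)\ge h_*(\cdot-\xi)\}\le+\infty$. On $\Omega(t)$, along a subsequence, the values of $h$ at the maximizers stay in a compact subset of $(0,\lambda_*)$. Therefore these maximizers stay bounded. It follows that $\xi_0(t)$ is finite, and that $h(t,\cdot)$ touches $h_*(\cdot-\xi_0(t))$ at a finite point.

By \eqref{xi}, the function $\xi_0(t)-c_*t$ is nonincreasing, and hence finite for all $t$. Its increments are stationary and nonpositive, and their long time average is $c-c_*\ge0$. So they vanish, and $\xi_0(t)=\xi_0(0)+c_*t$.

Let hats now denote the wave evaluated at $x-\xi_0(t)$. Then $w=h-\hat h\ge0$. Hence $F\le\hat F$, and $a\le\hat a$ (by Lemma~\ref{mono}, if $\alpha_1>\kappa$). Therefore
\[
w_t-\kappa w_{xx}+2\kappa hw_x+(2\kappa\hat h_x+aF)w=(\hat a\hat F-aF)\hat h\ge0 .
\]
Since $w$ has zeros at arbitrarily large times, the strong maximum principle gives $w\equiv0$.
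\end{proof}

\begin{proof}[Proof of Proposition~\ref{liou}]
By Lemma~\ref{low}, $\lambda_*\le c/(2\kappa)$, the point where $P$ is minimal. So $P(\lambda_*)\ge0$ implies $\lambda_*\le\lambda_-$. By Lemma~\ref{slide}, the front is then the critical wave, for which $P(\lambda_*)=0$.
\end{proof}

\section{Selection of the critical wave}\label{s5}

This section contains the proof of Theorem~\ref{main}. Existence of equilibria is part of Lemma~\ref{nash}.

\subsection{A priori bounds for the finite economy}

For a configuration $\bx$ and $q\ge1$, set
\[
S_q=\sum_ie^{qx_i},\qquad\Pi_q=\frac{S_q}{S_1^q},\qquad\gamma=\frac1N\sum_ia_i,\qquad
D=\frac1{N^2Y}\sum_{i,j}a_ie^{\min(x_i,x_j)} .
\]
Let $\sigma=\cL\bar x=\int F_\bx\Lambda^Ndy\ge0$ be the drift of the mean. Note that $0\le D\le\alpha_1$. If $\pi^*$ is the largest of the shares $e^{x_i}/S_1$, then $(\pi^*)^q\le\Pi_q\le(\pi^*)^{q-1}$. Thus, for $q>1$, the number $\Pi_q$ is small exactly when no single agent holds a noticeable share of total productivity.

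\begin{lemma}\label{drift}
For every $N$, every equilibrium, every $q\ge1$ and almost every $\bx$,
\begin{gather}
0\le\cL\log S_q\le\kappa q^2(1-\Pi_2)+\gamma,\label{dq}\\
|\cL\log S_1-(\kappa+\gamma-D)|\le C\Pi_2,\label{d1}\\
\cL\log(S_q/S_1)\le\kappa(q^2-1)+D.\label{key}
\end{gather}
The predictable quadratic variation of $\log S_q$ grows at a rate at most $C_q$, and that of $\log S_1$ at a rate at most $C\Pi_2$. For any median $y_0$ of $\mu_\bx$,
\begin{equation}\label{tight}
\int|y-y_0|\,d\mu_\bx\le C(1+\sigma).
\end{equation}
\end{lemma}
\begin{proof}
With $\pi_{q,i}=e^{qx_i}/S_q$, we have
\[
\cL\log S_q=\kappa q^2\Big(1-\sum_i\pi_{q,i}^2\Big)+\frac1N\sum_{i,j}a_i\log\big(1+\pi_{q,j}-\min(\pi_{q,i},\pi_{q,j})\big),
\]
and the rate of the quadratic variation is at most $(2\kappa q^2+\alpha_1)\sum_i\pi_{q,i}^2$. The ratio $\pi_{q,i}/\pi_{1,i}$ is nondecreasing in $x_i$, so the vector $\pi_q$ majorizes $\pi_1$. Hence
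\[
\sum_i\pi_{q,i}^2\ge\sum_i\pi_{1,i}^2=\Pi_2,\qquad\sum_j\log(1+\pi_{q,j})\le\sum_j\log(1+\pi_{1,j}).
\]
Now \eqref{dq} and \eqref{d1} follow from $z-z^2/2\le\log(1+z)\le z$. The jump term for $q$ is at most $\gamma\sum_j\log(1+\pi_{q,j})$, and the jump term for $q=1$ is at least $\gamma\sum_j\log(1+\pi_{1,j})-D$. Subtracting, we get \eqref{key}.

By \eqref{thr}, $\Lambda^N=\alpha_1(1-F_\bx)$ for $y\le\log(\theta Y)$. For larger $y$ we use $F_\bx\le\min(1,Ye^{-y})$. This gives $\int F_\bx(1-F_\bx)\,dy\le\sigma/\alpha_1+1+\log(1/\theta)$, and \eqref{tight} follows.
\end{proof}

Since $B\ge0$ by Jensen's inequality, Dynkin's formula for $B$ and \eqref{dq} give
\begin{equation}\label{bud1}
\lambda_*\,\E_\bx\int_0^T\sigma\,dt\le B(\bx)+(\kappa\lambda_*^2+\alpha_1)T .
\end{equation}
If $\alpha_1>\kappa$, then $\lambda_*>1$, and the function $\log(S_{\lambda_*}/S_1)-(\lambda_*-1)\bar x=B-(\log Y-\bar x)$ lies between $0$ and $B$. So \eqref{key} gives
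\begin{equation}\label{bud2}
(\lambda_*-1)\,\E_\bx\int_0^T\sigma\,dt\le B(\bx)+\kappa(\lambda_*^2-1)T+\E_\bx\int_0^TD\,dt .
\end{equation}

\subsection{Passage to a stationary front}

By \eqref{bud1}, the left side of \eqref{main1} is at most $C(T+B(\bx))$. If \eqref{main1} fails for some $\eta$, then there are $N_n\to\infty$, equilibria, initial states $\bx_n$ and times $T_n$, with $T_n/(1+B(\bx_n))\to\infty$, for which the left side exceeds $\eta T_n$. To reach a contradiction, we will show that along a subsequence
\begin{equation}\label{goal}
c_n:=\frac1{T_n}\E\int_0^{T_n}\sigma\,dt\to c_*,\qquad\frac1{T_n}\E\int_0^{T_n}\dist(\bX(t))\,dt\to0 .
\end{equation}

Let $t_n$ be uniform on $[0,T_n-1]$ and independent of the process. We consider $\bX(t_n+t)$, $t\ge0$, translated so that its smallest median at $t=0$ is at the origin. Its empirical measure and the other quantities introduced above will carry a superscript $n$. We also put $L^n=\log Y^n$, so that $L^n(0)\ge-\log2$.

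By \eqref{tight} and \eqref{bud1}, the random measures $\mu^n_0$ are tight. At later times, \eqref{mom} controls the right tails, and the left tails are controlled because all jumps go to the right. For $f\in C^2_b$, the process $\int f\,d\mu^n_t$ has a bounded drift and a martingale part of size $O(N_n^{-1/2})$. By Lemma~\ref{drift}, the drift and the rate of quadratic variation of $\log S^n_q$ are bounded as well. Aldous' criterion and Skorokhod's representation thus allow us to assume that the following objects converge almost surely, for all rational $q\ge1$:
\begin{itemize}
\item the paths $\mu^n$, to a continuous path $\mu$;
\item the measures $N_n^{-1}\sum_ia_i\delta_{X^n_i(t)}\,dt$, to $a(t,x)\,d\mu_t\,dt$, with $0\le a\le\alpha_1$;
\item the paths $\log S_q^n(t)-\log S_q^n(0)$, and their martingale parts, whose limits satisfy $\E M_q^2(t)\le C_qt$;
\item the numbers $L^n(0)$ in $[-\log2,+\infty]$, and $\Pi^n_q(0)$ in $[0,1]$.
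\end{itemize}
This defines limits $L(t)$ and $\Pi_q(t)$. Either $L\equiv+\infty$ or $L$ is finite at all times. Similarly, either all $\Pi_q$ with $q>1$ vanish identically, or they are all positive at all times.

Passing to the limit in It\^o's formula for $\int f\,d\mu^n_t$, we see that $(\mu,a)$ solves \eqref{F}. By \eqref{thr},
\begin{equation}\label{thr2}
a(t,x)=\alpha_1\qquad\text{for }x<L(t)+\log\theta .
\end{equation}
Fatou's lemma gives $Y(\mu_t)\le e^{L(t)}$. The part of $D^n$ that comes from $\min(x_i,x_j)>R$ is at most $\alpha_1\mu^n_t(R,\infty)$. Hence the time integrals of $D^n$ converge to those of
\[
D(t)=e^{-L(t)}\iint a(t,x)e^{\min(x,y)}\,d\mu_t(x)\,d\mu_t(y),
\]
with the convention that $D=0$ if $L=\infty$.

Replacing $t_n$ by $t_n+\tau$ changes its law by $O(\tau/T_n)$ in total variation. For $\tau>0$, the measure $\mu_\tau$ has a positive density, and so a unique median. Therefore the law of $(\mu,a,L,\Pi_q)$ is invariant under a time shift followed by recentering at the median. We extend it to a two-sided stationary process. By \eqref{tight}, \eqref{bud1} and Fatou's lemma, we obtain a stationary front with
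\begin{equation}\label{fatou}
\E c=\E\int_0^1\!\!\int_\R F\Lambda\,dx\,dt\le\liminf c_n .
\end{equation}
Let $\bar D$ be the long time average of $D$. If $\alpha_1>\kappa$, then \eqref{bud2} gives
\begin{equation}\label{bud3}
(\lambda_*-1)\limsup c_n\le\kappa(\lambda_*^2-1)+\E\bar D .
\end{equation}

\subsection{Identification of the limit}

If $L=\infty$, then $a\equiv\alpha_1$ by \eqref{thr2}. The next lemma shows that otherwise no productivity is lost at infinity, so that Theorem~\ref{mf} can be applied.

\begin{lemma}\label{ident}
Almost surely on the event $\{L<\infty\}$, we have $c>2\kappa$, $Y(\mu_t)=e^{L(t)}$, $a(t,\cdot)=a[\mu_t]$, and
\begin{equation}\label{cD}
c=\kappa+\bar\gamma-\bar D .
\end{equation}
\end{lemma}
\begin{proof}
On this event $\int e^xF\,dx<\infty$. Since $h\le c/(2\kappa)$ by Lemma~\ref{haz}(i), this forces $c>2\kappa$.

Suppose that, with positive probability, $L<\infty$ and $\Pi_2>0$. On this event the time average $\bar\Pi_2$ is positive. For rational $q>1$, the limit of \eqref{dq} is
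\[
\log\frac{\Pi_q(t)}{\Pi_q(0)}+q\big(L(t)-L(0)\big)\le\int_0^t\big[\kappa q^2(1-\Pi_2)+\gamma\big]\,d\tau+M_q(t).
\]
The processes $\log\Pi_q$ and $L-m$ are finite and stationary. Dividing by $t$ and letting $t\to\infty$, we get $P(q)\ge\kappa q^2\bar\Pi_2>0$. By continuity this holds for all $q>1$, and in particular for $q=c/(2\kappa)$. This contradicts Lemma~\ref{haz}(ii). Hence $\Pi_2\equiv0$ on $\{L<\infty\}$.

The quadratic variation of $L^n$ then tends to zero on this event, and \eqref{d1} gives $L'=\kappa+\gamma-D$. This implies \eqref{cD}. On the other hand, \eqref{Y} says that $Y(\mu_t)'=(\kappa+\gamma)Y(\mu_t)-e^LD$. So the lost share $z=1-e^{-L}Y(\mu_t)\in[0,1]$ solves $z'=Dz$. By \eqref{thr2}, $D>0$, and so $\bar D>0$. As $z$ is bounded, it must vanish.

Thus $\mu_t^n\to\mu_t$ weakly and $Y(\mu_t^n)\to Y(\mu_t)$. Since $F$ is continuous, this and \eqref{UI} imply that
\begin{equation}\label{strong}
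d(\mu^n_t,\mu_t)\to0,\qquad\cE^n(t)/Y^n(t)\to0 .
\end{equation}
Now \eqref{mf1} and \eqref{lip1} show that $a(t,\cdot)=a[\mu_t]$.
\end{proof}

\subsubsection*{The proof of \eqref{main1}}

First let $\alpha_1>\kappa$, and set
\[
W=\kappa(\lambda_*^2-1)+\bar D-(\lambda_*-1)c .
\]
By \eqref{fatou} and \eqref{bud3}, $\E W\ge0$. On $\{L=\infty\}$ we have $\bar D=0$ and $\bar\gamma=\alpha_1$. Lemma~\ref{haz}(ii) gives $c\ge2\sqrt{\kappa\alpha_1}\ge2\kappa\lambda_*$, and hence
\[
W\le-\kappa(\lambda_*-1)^2<0 .
\]
On $\{L<\infty\}$, identity \eqref{cD} gives $W=P(\lambda_*)$. By Lemma~\ref{ident}, Proposition~\ref{liou} applies after conditioning on this invariant event, and so $W\le0$ there.

We conclude that $W=0$ almost surely. Therefore $L<\infty$, and the front is the critical wave. Inequalities \eqref{fatou} and \eqref{bud3} now read $c_*\le\liminf c_n\le\limsup c_n\le c_*$. By \eqref{strong}, \eqref{mf1} and \eqref{lip1}, we also have $\dist(\bX(t_n+t))\to0$ for almost every $t$. Since $\dist$ is bounded, \eqref{goal} follows.

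Now let $\alpha_1\le\kappa$. On $\{L<\infty\}$, Lemma~\ref{ident} would give $2\kappa<c\le\kappa+\alpha_1$, which is impossible. So $L=\infty$ and $a\equiv\alpha_1$ almost surely, and $c\ge c_*$ by Lemma~\ref{haz}(ii). On the other hand, \eqref{bud1} gives $\limsup c_n\le c_*$. By \eqref{fatou}, $c_n\to c_*$ and $c=c_*$ almost surely. Then $P(\lambda_*)=0$, and the front is the critical wave by Proposition~\ref{liou}. By \eqref{thr}, the fraction of agents with $a_i\ne\alpha_1$ tends to zero, and \eqref{goal} follows again. This proves \eqref{main1}.

\subsubsection*{The proof of \eqref{main2}}

Fix $N\ge N_0$. The constants $C_N$ and $\nu_N>0$ below may depend on $N$. Let $Z_i=\log S_1-x_i\ge0$ and $Z=\sum_iZ_i$. Then $\max_{i,j}|x_i-x_j|\le Z$ and $B\le\lambda_*Z$.

The function $Z_i$ has bounded first and second derivatives, and no jump increases it by more than $\log2$. If $Z_i\ge\log(N/\theta)$, then by \eqref{thr} agent $i$ meets a leader at rate at least $\alpha_1/N$, after which $Z_i\le\log N$. Hence $\cL Z_i^k\le C_N-\nu_NZ_i^k$ for $k=1,2$. It follows that
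\begin{equation}\label{Z}
\sup_t\E_\bx Z^2(\bX(t))<\infty,\qquad\E_\bx Z(\bX(T))\le C_N+e^{-\nu_NT}Z(\bx).
\end{equation}

Fix a large $T$, and cut the time axis into blocks $[kT,(k+1)T]$. By \eqref{Z} and Lemma~\ref{drift}, the variables $Z(\bX(kT))$, the increments of $\bar X$ over the blocks, and the integrals of $\dist$ over the blocks are bounded in $L^2$. By the law of large numbers for martingales, in Ces\`aro averages each of them may be replaced by its conditional expectation one block earlier.

Applied to $Z$, this gives $\limsup_nn^{-1}\sum_{k<n}Z(\bX(kT))\le2C_N$ almost surely. Applied to the other two sequences, together with \eqref{main1}, it gives
\[
\limsup_{n\to\infty}\Big(\Big|\frac{\bar X(nT)}{nT}-c_*\Big|+\frac1{nT}\int_0^{nT}\dist(\bX(t))\,dt\Big)\le\eta+\frac{C_N}T .
\]
By \eqref{Z} and the Borel--Cantelli lemma, $Z(\bX(nT))/n\to0$, so $\bar X$ may be replaced by any $X_i$. Each $X_i$ is the sum of a Brownian motion and a nondecreasing process, so the bound extends from the times $nT$ to all times. Letting $T\to\infty$ proves \eqref{main2}, and Theorem~\ref{main} follows. \qed

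\end{document}
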